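\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PBr}{PBr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\overline J}
\newcommand{\JJ}{\overline{\mathcal J}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\underline{\mathbf d}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
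\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Compactified Jacobians in the derived category]{Smoothable fine compactified Jacobians in the derived category of a nodal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pagani and Tommasi classified the smoothable fine compactified Jacobians of a nodal curve by stability assignments, assuming that line bundles degenerate to torsion-free sheaves. We remove this assumption and allow complexes.

For every family of nodal curves with smooth generic fiber, we prove that the determinant maps each fine compactified Jacobian of complexes isomorphically onto the compactified Jacobian of a unique stability assignment. For a semistable curve of genus at least $2$, those with a given stability assignment form a single orbit of a pure affine braid group, and we compute the stabilizers.

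We then determine the nodal curves for which only sheaves occur. They include all stable curves. In particular, complexes give no new fine compactified universal Jacobian over $\overline{\mathcal M}_g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a smooth curve degenerates to a nodal curve $X$, a line bundle need not have a line bundle as its limit. To compactify the Jacobian one first decides which limits are allowed, and then selects some of them so as to obtain a proper moduli space. The classical constructions \cite{OS,AK,Cap,Sim,Est} allow rank~$1$ torsion-free sheaves.

Pagani and Tommasi \cite{PT} found all the ways of making the selection. Their main theorem is a bijection $\sigma\mapsto\J_\sigma$ from a combinatorial set $\Sigma^d(X)$ of \emph{stability assignments} to the set of smoothable fine compactified Jacobians of $X$ of degree $d$, and it extends to families. Viviani \cite{Viv} described the spaces $\J_\sigma$ by inequalities. Fava, Pagani and Viviani then treated compactified Jacobians that are not fine, for a single curve in \cite{FPV1} and over $\overline{\mathcal M}_{g,n}$ in \cite{FPV2}. All these classifications take place inside the moduli stack of torsion-free sheaves.

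That stack is only an open part of the moduli stack of objects of $D^b(X)$, and line bundles can also degenerate to complexes. The introduction of \cite{PT} points towards this larger setting, in connection with Bridgeland stability. In this paper we study the classification problem there. A \emph{fine compactified Jacobian of complexes} for a family $\X/S$ is an open subspace of the moduli space of simple complexes that is proper and flat over $S$ and has generic fiber $\Pic^d$ (Definition~\ref{def:main}). We do not assume that it comes from a stability condition, or that its objects lie in the heart of a $t$-structure. When its objects are sheaves, flatness is automatic and we recover the notion of \cite{PT}.

Our first result is that stability assignments still classify the underlying spaces.

\begin{theorem}\label{thmA}
Let $\X/S$ be a family of nodal curves over an integral base, with smooth generic fiber, and let $\JJ$ be a fine compactified Jacobian of complexes. There is a unique family of stability assignments $\sigma$ such that the determinant defines an isomorphism $\Det\colon\JJ\to\JJ_\sigma$.
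\end{theorem}

This is proved in Section~\ref{sec:det}. The main tool is a lower bound for the dimension of the moduli stack of complexes (Proposition~\ref{prop:dim}). Without flatness the theorem is false, already for a stable curve of genus $3$ (Example~\ref{ex:nonflat}).

It remains to find all $\JJ$ with a given $\sigma$. Let $X$ be semistable of genus at least $2$. A maximal chain $Z\subset X$ of $n_Z-1$ rational bridges gives an action, by spherical twists, of the braid group of affine type $\widetilde A_{n_Z-1}$. Let $\Br(X)$ be the product of these groups, and let $\PBr(X)$ be the kernel of its map onto the product of the affine Weyl groups.

\begin{theorem}\label{thmB}
Let $X$ be a semistable curve of genus at least $2$. The map
\[
\Sigma^d(X)\times\PBr(X)\longrightarrow
\left\{\begin{array}{c}\text{smoothable degree $d$ fine compactified}\\ \text{Jacobians of complexes on $X$}\end{array}\right\},
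\qquad(\sigma,\beta)\mapsto\beta\J_\sigma,
\]
is surjective, and $\Det(\beta\J_\sigma)=\J_\sigma$. The stabilizer of $\J_\sigma$ in $\PBr(X)$ is a product of pure braid groups on $n_Z$ strands, one for each chain $Z$ that disconnects $X$. If there is no such chain, the map is a bijection.
\end{theorem}

This is proved in Section~\ref{sec:semistable}. The difficult point is to find one braid that turns all the objects of the moduli space into sheaves at the same time.

Finally, we decide for every nodal curve whether new objects appear.

\begin{theorem}\label{thmC}
Let $X$ be a nodal curve.
\begin{enumerate}
\item Suppose that no curve obtained from $X$ by successively contracting rational tails, including $X$ itself, has a rational bridge. Then every smoothable fine compactified Jacobian of complexes on $X$ consists of sheaves. Hence those of degree $d$ are in bijection with $\Sigma^d(X)$.
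\item Otherwise, each $\J_\sigma$ is the determinant of infinitely many of them.
\end{enumerate}
\end{theorem}

Part (1) applies to all stable curves, so the classification of \cite[Theorem~1.2]{PT} over $\overline{\mathcal M}_g$ holds for complexes (Corollary~\ref{cor:univ}). For stable curves we can also drop fineness (Proposition~\ref{prop:nonfine}), which extends the classification of \cite{FPV1} to complexes on these curves. For the curves in Part (2) that have a rational tail or have genus $1$, we determine the spaces but we do not list all their realizations by complexes; see Section~\ref{sec:final}.

Several of our tools are known. The braid group actions are those of Seidel--Thomas \cite{ST} and Ishii--Uehara \cite{IU}, in the form given in \cite{IR,BIRS}. Describing complexes by arcs on a surface is an idea of Khovanov--Seidel \cite{KS}, developed in \cite{GTW,HKK} and applied to cycles of rational curves by Opper \cite{Opp}. Proposition~\ref{prop:arcs} is the version that we need. The indecomposable complexes at a node were classified by Burban--Drozd \cite{BD}.

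\section{Notation}

The ground field $k$ is algebraically closed, of any characteristic. Statements about a single curve will also be applied over algebraically closed extensions of $k$. A nodal curve $X$ is connected and projective. We write $g$ for its arithmetic genus, $\Gamma$ for its dual graph, $X_v$ for its components, and $\omega_v=\deg(\omega_X|_{X_v})$. A \textbf{rational tail} (resp.\ \textbf{bridge}) is a smooth rational component that meets the rest of $X$ in exactly one point (resp.\ two points). A curve of genus at least $2$ is \textbf{semistable} if it has no rational tails.

A \textbf{family} $\X/S$ is a family of nodal curves over an integral Noetherian $k$-scheme (or Deligne--Mumford stack) whose fiber over the generic point $\theta$ is smooth. A \textbf{regular smoothing} of $X$ is a family over $\Delta=\Spec k[[t]]$ with regular total space and special fiber $X$.

\subsection{Stability assignments}
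Let $\Simp^d(\X/S)$ be the algebraic space of simple rank~$1$ torsion-free sheaves of degree $d$. It is flat over $S$ with geometrically reduced fibers \cite{CMKV}. The space $\Simp^d(X)$ is stratified by pairs $(G,\dd)$. Here $G\subseteq\Gamma$ is the connected spanning subgraph of the nodes where the sheaf is locally free, and $\dd$ is its multidegree on the normalization, whose entries sum to $d$ minus the number of edges not in $G$. The closure order is generated by the moves
\begin{equation}\label{eq:move}
(G,\dd)\rightsquigarrow(G\cup\{e\},\dd+\mathbf e_v),\qquad e\notin G,\quad v\text{ an endpoint of }e.
\end{equation}
A \textbf{stability assignment} is a set $\sigma$ of such pairs that is closed under \eqref{eq:move} and such that, for every $G$, the set $\sigma(G)=\{\dd:(G,\dd)\in\sigma\}$ meets each class for chip-firing on $G$ exactly once. A family of stability assignments consists of one for each geometric fiber, compatibly with specialization. We write $\JJ_\sigma$, or $\J_\sigma$ for a single curve, for the union of the strata in $\sigma$.

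\begin{theorem}[{\cite[Theorem~1.1 and Section~7]{PT}, \cite[Theorem~D]{Viv}}]\label{thm:PT}
The map $\sigma\mapsto\JJ_\sigma$ is a bijection onto the set of nonempty open subspaces of $\Simp^d(\X/S)$ that are proper over $S$. Each $\J_\sigma$ is connected. It is defined by inequalities $\deg_Y F\geq\mathfrak n_Y$, for certain subcurves $Y$ and integers $\mathfrak n_Y$.
\end{theorem}

\begin{corollary}\label{cor:linebundles}
Let $U\subseteq\Simp^d(X)$ be nonempty, open and proper. If all line bundles in $U$ belong to $\J_\sigma$, then $U=\J_\sigma$.
\end{corollary}

\begin{proof}
Given $F\in U$ and $Y$, the moves \eqref{eq:move} deform $F$ to a line bundle in $U$ with the same degree on $Y$. Thus $U\subseteq\J_\sigma$, and $U$ is open and closed there.
\end{proof}

\subsection{Complexes}
On a curve, or over one of its completed local rings, \textbf{torsion} means of finite length. For $E\in D^b(X)$ let $r^i_v$ be the generic rank of the cohomology sheaf $H^i=H^i(E)$ on $X_v$. We say that $E$ has \textbf{rank $1$} if $\sum_i(-1)^ir^i_v=1$ for all $v$. We set
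\[
q_v=q_v(E)=\sum_i(r^i_v)^2,\qquad\A=\sExt^0(E,E),
\]
so that $\A$ has rank $q_v$ on $X_v$. We write $N(E)$ for the set of nodes where $E$ is not perfect.

Since $X$ has dimension $1$, there are exact sequences
\begin{equation}\label{eq:locglob}
0\to H^1(X,\sExt^{i-1}(E,E))\to\Ext^i(E,E)\to H^0(X,\sExt^i(E,E))\to0.
\end{equation}
We will also use, locally and globally, the spectral sequence
\begin{equation}\label{eq:ss}
\mathrm E_2^{p,q}=\bigoplus_i\Ext^p(H^i,H^{i+q})\Longrightarrow\Ext^{p+q}(E,E).
\end{equation}
Up to signs, its differential $d_2$ is the commutator with the classes $\xi_i\in\Ext^2(H^i,H^{i-1})$ of the two-step truncations of $E$.

\section{Fine compactified Jacobians of complexes}

In this section we define our objects of study and explain the role of flatness.

Let $\mathcal D(\X/S)$ be the stack of relatively perfect complexes whose geometric fibers $E\in D^b(\X_s)$ satisfy $\Ext^{<0}(E,E)=0$. It is algebraic and locally of finite type over $S$. The open substack where $\End(E)$ consists of scalars is a $\mathbf G_m$-gerbe over an algebraic space $\Spl(\X/S)$, see \cite{Ina,Lie}. The latter contains $\Simp^d(\X/S)$ as an open subspace.

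\begin{definition}\label{def:main}
A degree $d$ \textbf{fine compactified Jacobian of complexes} for $\X/S$ is an open subspace $\JJ\subseteq\Spl(\X/S)$ that is proper and flat over $S$ and has generic fiber $\Pic^d(\X_\theta)$. A \textbf{smoothable} fine compactified Jacobian of complexes on $X$ is an open subspace $\J\subseteq\Spl(X)$ that is the special fiber of such a $\JJ$ for some regular smoothing of $X$.
\end{definition}

By flatness, every point of $\JJ$ is a specialization of a line bundle, and every fiber has pure dimension $g$. So all objects of $\JJ$ have rank $1$. Moreover, an object of the form $F[m]$ with $F$ a sheaf has $m=0$, because being a sheaf placed in a given degree is an open condition.

The next example shows that properness does not imply flatness. A similar extra component appears in the wall-crossing studied by Tramel--Xia \cite{TX}.

\begin{example}\label{ex:nonflat}
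Let $X$ consist of $C\cong\PP^1$ and three smooth elliptic tails attached to $C$, and let $\X$ be a regular smoothing. Put $M=\OO_C(-2)$, let $0\to M\to\mathcal G\to\OO_\X\to0$ be the nonsplit extension, and let $G=\mathcal G/t\mathcal G$. Then $G|_C\cong\OO(-1)^2$, and $G\cong\OO_X\oplus\OO_C$ near each node. Hence $\Ext^i(G,M)$ equals $0,0,k^3$ for $i=0,1,2$. Each $\xi\in\PP(k^3)$ defines a complex $E_\xi$ with $H^0=G$ and $H^{-1}=M$. The derived restriction of $\mathcal G$ is one of them, since it is perfect.

The fibers of $M$ at the nodes are three distinct lines in $\OO(-1)^2$, and only scalars preserve all three. It follows that the complexes $E_\xi\otimes L$, for $L$ in the abelian threefold $J=\Pic^{\underline0}(X)$, are simple, have no morphisms of negative degree, and have no nonzero morphisms between distinct members.

In \eqref{eq:ss}, the contributions to $\Ext^1(E_\xi,E_\xi)$ are $\Ext^2(G,M)/k\xi$, of dimension $2$, and $H^1(\sEnd\,G)$, of dimension $3$. Indeed $\Ext^1(M,M)=0$, and $\Hom(M,G)$ is spanned by the inclusion $\iota$, which has $d_2\iota\neq0$ because $\xi\iota\ne0$. So $\Spl(X)$ is smooth of dimension $5$ along the image $V$ of $\PP^2\times J$, and $V$ is open.

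Then $V\cup\Pic^0(\X_\theta)$ is open in $\Spl(\X/\Delta)$. It is separated, because two limits of one family admit a nonzero morphism. It is universally closed, being the union of the images of $\PP^2\times J$ and of the abelian scheme $\Pic^{\underline0}(\X/\Delta)$, the latter under $\mathcal L\mapsto\mathcal G\otimes\mathcal L$. Thus it is proper, and its special fiber is irreducible of dimension $5>g=3$.
\end{example}

\section{Local preparation: complexes at a node and their deformations}

We first find the possible shapes of a simple complex at a node. We then use them to count its deformations. The main result of this section is Proposition~\ref{prop:dim}.

\subsection{The local form}
Let $R=k[[x,y]]/(xy)$. Every finite torsion-free $R$-module is a sum of copies of $R$, $R/x$ and $R/y$. For $i>0$, the group $\Ext^i(R/x,R/x)$ is $k$ if $i$ is even, $\Ext^i(R/x,R/y)$ is $k$ if $i$ is odd, and they vanish otherwise. Let $K_x=[R\xrightarrow{x}R]$, in degrees $-1$ and $0$. Both its cohomology modules are $R/x$, its class in $\Ext^2(R/x,R/x)$ is nonzero, and its endomorphism ring is local. Define $K_y$ in the same way.

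\begin{lemma}\label{lem:five}
Let $E\in D^b(R)$ be such that $\Ext^i(E,E)$ is torsion-free for all $i\leq0$. Then $E$ is a direct sum of shifts of $R$, $R/x$, $R/y$, $K_x$ and $K_y$.
\end{lemma}

\begin{proof}
We may assume that $E$ is indecomposable and is not a shift of $R$. Let $H^a$ and $H^b$ be its lowest and highest cohomology modules. Neither has a free summand: as $R$ is projective and has injective dimension $1$, such a summand would split off from $E$. Since $\Hom(H^b,H^a)=\Ext^{a-b}(E,E)$ is torsion-free, so is $H^a$. This settles the case $a=b$. Assume $a<b$, and by symmetry that $R/x$ is a summand of $H^a$.

By \eqref{eq:ss}, the torsion module $\Ext^1(H^b,H^a)$ embeds in $\Ext^{a-b+1}(E,E)$, so it vanishes. It contains $\Ext^1_{R/x}(H^b/x,R/x)$, hence $H^b/x$ is free over $R/x=k[[y]]$. Thus the relations among minimal generators of $H^b$ are multiples of $x$. The Smith normal form over $k[[x]]$ gives $H^b\cong\bigoplus R/x^{e_j}$, so $H^b/y$ is torsion. A complex of $R/y$-modules is the sum of its shifted cohomology modules, so we can form the endomorphism
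\[
E\to(H^b/y)[-b]\to E\otimes^LR/y\xrightarrow{\ x\ }E.
\]
It is torsion, hence zero, and it acts on $H^b$ as multiplication by $x$. Therefore $H^b$ is a sum of copies of $R/x$. So is $H^a$, because $\Ext^1(H^b,H^a)=0$.

We claim that there is a map $\psi\colon H^{b-1}\to R/x$ with $\psi\xi_b\neq0$, or a map $\psi\colon R/x\to H^{a+1}$ with $\xi_{a+1}\psi\neq0$. If $b=a+1$, this holds because $E$ is indecomposable. If $b\geq a+2$, the cokernel of
\[
d_2\colon\Hom(H^{b-1},H^a)\oplus\Hom(H^b,H^{a+1})\to\Ext^2(H^b,H^a)\neq0
\]
is a torsion submodule of $\Ext^{a-b+2}(E,E)$. So $d_2\neq0$, which proves the claim.

In the first case, $\psi\xi_b$ is the pullback of the class of $K_x$ along a surjection $\pi\colon H^b\to R/x$. We obtain a map $E\to\tau_{\geq b-1}E\to K_x[-b]$ that induces $\pi$. An element of $\pi^{-1}(1)$ is a map $R[-b]\to E$ killed by $x$, so it extends to $K_x[-b]\to E$. The composite endomorphism of $K_x$ is invertible on $H^0$, hence invertible. So $E\cong K_x[-b]$.

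In the second case we obtain in the same way a map $K_x[-a-1]\to\tau_{\leq a+1}E\to E$ that induces a split injection $R/x\to H^a$. Compose a retraction with $R/x\cong yR\subset R$, and extend the result to $\rho\colon E\to R[-a]$. The module $\Hom(E,R[-a])$ is the highest cohomology of the dual $E^\vee=R\Hom(E,R)$, and it surjects onto $\Hom(H^a,R)$. The complex $E^\vee$ satisfies our hypothesis, is indecomposable, and is not a shifted module. The second paragraph, applied to $E^\vee$, shows that $x\rho=0$. So $\rho$ lifts to $E\to K_x[-a-1]$. The composite endomorphism of $K_x$ is invertible on $H^{-1}$, and again $E$ is a shift of $K_x$.
\end{proof}

\begin{definition}
A complex $E\in D^b(X)$ is \textbf{admissible} if it has rank $1$, if $\Ext^{<0}(E,E)=0$, and if the algebra $\End(E)$ is semisimple.
\end{definition}

\begin{lemma}\label{lem:form}
Let $E$ be admissible. Then $\sExt^i(E,E)$ is torsion-free for $i\leq0$, and $\End(E)=H^0(\A)$. The cohomology sheaves of $E$ are locally free on the smooth locus. At a node $p$, after possibly exchanging $x$ and $y$, the completion of $E$ is
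\begin{equation}\label{eq:form}
\widehat E_p\cong Q\oplus(M_0\oplus M_1)^{b_p}[m_p],\qquad M_0=R/x,\quad M_1\in\{R/y,\ R/x[1]\},
\end{equation}
where $Q$ is a sum of shifts of $R$, $K_x$ and $K_y$. If all $q_v$ equal $1$, then $E$ is a shift of a rank~$1$ torsion-free sheaf.
\end{lemma}

\begin{proof}
By \eqref{eq:locglob}, the first two assertions follow if no nonzero endomorphism vanishes at all generic points. This is clear if $\End(E)=k$. In general these endomorphisms form an ideal, which is generated by a central idempotent. So $E=E'\oplus\Theta$, where $\Theta$ has torsion cohomology and there are no morphisms of degree $\leq0$ between $E'$ and $\Theta$. Suppose $\Theta_p\neq0$, and let $[a,b]$ and $[a',b']$ be the cohomological ranges of $E'_p$ and $\Theta_p$. Then $\Ext^{a'-b}(E',\Theta)\neq0$, so $a'>b$. The first nonzero local cohomology group $H^j_p(E')$ has $j\leq a+1$, and $\Ext^{j-b'}(\Theta,E')\neq0$. As $j-b'\leq0$, this is a contradiction.

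At a smooth point $E$ is the sum of its shifted cohomology modules, and a torsion summand would give torsion in $\A$. At a node we apply Lemma~\ref{lem:five}. By the $\Ext$ groups recalled above, two summands $R/x[m]$ and $R/y[m']$ have $m=m'$, and two summands $R/x[m]$ and $R/x[m']$ have $|m-m'|\leq1$. Since $E$ has the same rank on both branches, \eqref{eq:form} follows. If all $q_v=1$, then $\widehat E_p$ is a shift of $R$ or of $R/x\oplus R/y$, and the shift is constant because $X$ is connected.
\end{proof}

\subsection{Counting deformations}
In this subsection $E$ is admissible. At the generic point of $X_v$ the algebra $\A$ is $\prod_i\End(H^i)$. The alternating sum $\operatorname{str}$ of the traces defines a nondegenerate pairing $(f,f')\mapsto\operatorname{str}(ff')$ on it.

\begin{lemma}\label{lem:chi}
We have $\chi(\A)=\sum_pb_p^2-\frac12\sum_vq_v\omega_v$.
\end{lemma}

\begin{proof}
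The pairing identifies $\A$ generically with $\A^\#=\sHom(\A,\OO_X)$, and the two sheaves agree on the smooth locus. At a node we compare them block by block, using \eqref{eq:form}.

Let $F$ be any direct summand of $\widehat E_p$. Since $Q$ is perfect, the trace identifies $R\Hom(F,Q)$ with the dual of $R\Hom(Q,F)$. Since $R$ has injective dimension $1$, the map $\Hom(F,Q)\to\Hom_R(\Hom(Q,F),R)$ is then surjective with torsion kernel. Its source is torsion-free, so it is bijective. Torsion-free $R$-modules are reflexive, so $\A$ and $\A^\#$ agree on all blocks that involve $Q$.

The remaining block is a product of two algebras of $b_p\times b_p$ matrices over $R/x$ or $R/y$. The dual of $R/x=k[[y]]$ inside $k((y))$ is $yk[[y]]$. Hence $\A^\#\subseteq\A$ has colength $2\sum b_p^2$. By Serre duality,
\[
\chi(\A)-2\sum b_p^2=\chi(\A^\#)=-\chi(\A\otimes\omega_X)=-\chi(\A)-\sum q_v\omega_v.\qedhere
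\]
\end{proof}

\begin{lemma}\label{lem:hecke}
There is a family of complexes $E_s$, for $s=(s_p)\in\prod_p\operatorname{Mat}_{b_p}(k)$, that is constant away from the nodes and has $E_0=E$. The completion of $E_s$ at $p$ is the sum of $Q$ and of the extension of $M_0^{b_p}[m_p]$ by $M_1^{b_p}[m_p]$ with class $s_p\otimes\epsilon$, where $\epsilon$ spans $\Ext^1(M_0,M_1)$. In particular, $E_s$ is perfect at $p$ if and only if $s_p$ is invertible.
\end{lemma}

\begin{proof}
The surjections $M_0\to k$ define a map $E\to\Theta=\bigoplus_pk(p)^{b_p}[m_p]$, because morphisms to and from $\Theta$ can be computed after completion. Complete it to a triangle $\Theta[-1]\xrightarrow{\phi}E'\to E\to\Theta$. The completion of $E'$ is \eqref{eq:form} with $M_0$ replaced by $yM_0$. Since $y\epsilon=0$, the class $\epsilon$ restricts to zero on $yM_0$, so it is the pullback of some $\epsilon'\in\Ext^1(k,M_1)$. Put $E_s=\Cone(\phi+s\otimes\epsilon')$. Up to the sign of $\epsilon$, it has the stated completions. The nonsplit extension of $M_0$ by $M_1$ is $R$ or $K_x$, which gives the last assertion.
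\end{proof}

In particular, every neighborhood of $E$ contains a perfect complex with the same generic ranks $r^i_v$.

\begin{proposition}\label{prop:dim}
If $E$ is admissible, then $\dim_E\mathcal D(X)\geq\frac12\sum_vq_v\omega_v$.
\end{proposition}

\begin{proof}
Cover $X$ by affine open sets $U$ and $U'$, with $U'$ smooth. Choose endomorphisms $\zeta_1,\dots,\zeta_h$ of $E|_{U\cap U'}$ that represent a basis of $H^1(\A)$. Let $A_m=k[s,u]/(s,u)^m$, where $s$ denotes the matrix entries in Lemma~\ref{lem:hecke} and $u=(u_1,\dots,u_h)$. Complexes on two open sets can be glued along any isomorphism on the overlap. We glue $E_s|_U$ to $E|_{U'}\otimes A_m$ along $1+\sum u_i\zeta_i$, and obtain a deformation of $E$ over $A_m$.

Suppose that the first order deformation in a direction $(s,u)$ is trivial. Its class at $p$ is $s_p\otimes\epsilon$, so $s=0$. A trivialization then exhibits $\sum u_i\zeta_i$ as a coboundary, so $u=0$. Hence the miniversal deformation ring of $E$ surjects onto every $A_m$, and its dimension is at least $h^1(\A)+\sum b_p^2$. The group $\operatorname{Aut}(E)$ is smooth of dimension $h^0(\A)$. So $\dim_E\mathcal D(X)\geq\sum b_p^2-\chi(\A)$, and Lemma~\ref{lem:chi} concludes the proof.
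\end{proof}

\section{From compactified Jacobians of complexes to stability assignments}\label{sec:det}

In this section we prove Theorem~\ref{thmA}. Let $\JJ$ be a fine compactified Jacobian of complexes for $\X/S$, and let $\J\subseteq\Spl(X)$ be one of its geometric fibers.

\begin{proposition}\label{prop:numerics}
Let $E\in\J$ and $N=N(E)$. Then $b_p=1$ for all $p\in N$, the curve $X\setminus N$ is connected, $h^1(\A)=g-|N|$, and
\begin{equation}\label{eq:q}
\sum_v(q_v-1)\,\omega_v=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu\colon X_N\to X$ be the normalization at $N$, and let $c$ be the number of connected components of $X_N$. The map $\operatorname{str}$ takes values in $\OO_X$ where $E$ is perfect, and its values are integral over $\OO_X$ everywhere. So it defines a map $\A\to\nu_*\OO_{X_N}$. This map is generically surjective, hence surjective on $H^1$. As $\dim_E\mathcal D(X)=g-1$, Lemma~\ref{lem:chi} and Proposition~\ref{prop:dim} give
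\[
g-|N|+c-1=h^1(\OO_{X_N})\leq h^1(\A)=1+\tfrac12\sum q_v\omega_v-\sum b_p^2\leq g-\sum b_p^2\leq g-|N|.
\]
Equality holds throughout, and $\sum\omega_v=2g-2$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $B$ be a flat, locally Noetherian $S$-scheme, and let $\mathcal E$ be a family of objects of $\JJ$ on $\X_B$. Let $j$ be the inclusion of the smooth locus of $\X_B\to B$, where $\mathcal E$ is perfect. Then
\[
\Det\mathcal E:=j_*\det(j^*\mathcal E)
\]
is a flat family of simple rank~$1$ torsion-free sheaves. On each fiber it fails to be locally free exactly where $\mathcal E$ fails to be perfect.
\end{lemma}

\begin{proof}
A node $z$ of a fiber lies over a nongeneric point of $S$. Its image $b\in B$ has positive depth, by flatness. So any flat family $\mathcal F$ of torsion-free sheaves has depth at least $2$ at $z$, and therefore
\begin{equation}\label{eq:hartogs}
\mathcal F=j_*j^*\mathcal F.
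\end{equation}

We work \'etale locally near $z$. Truncating a free resolution, we represent $\mathcal E$ by a bounded complex $M\to F^{1-2r}\to F^{2-2r}\to\cdots$, with the $F^i$ free and $M$ flat over $B$. For $r\gg0$, by \eqref{eq:form} and Proposition~\ref{prop:numerics}, the completed fiber of $M$ is either free or of the form $R^e\oplus R/x\oplus R/y$. The first case occurs exactly when $\mathcal E$ is perfect at $z$, and then $\Det\mathcal E$ is a line bundle by \eqref{eq:hartogs}.

In the second case, $\sExt^1(M_b,\OO)=0$, so a surjection $M_b\to\OO^e$ lifts to $M$ (see \cite[Section~1]{AK}). Thus $M=\OO^e\oplus M'$, where $M'$ is a flat family of rank~$1$ torsion-free sheaves that is not free at $z$. Then $\det(j^*\mathcal E)\cong j^*M'$, and $\Det\mathcal E\cong M'$ by \eqref{eq:hartogs}. The fibers of $\Det\mathcal E$ are simple because $X\setminus N$ is connected.
\end{proof}

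By \eqref{eq:hartogs}, this construction commutes with pullback between flat $S$-schemes and with dominant base change to another integral base. Since $\mathcal E$ has rank $1$, it also commutes with tensoring by line bundles. We obtain a morphism
\[
\Det\colon\JJ\to\Simp^d(\X/S)
\]
that is the identity on the generic fiber.

\begin{proof}[Proof of Theorem~\ref{thmA}]
We first show that $\Det$ is quasi-finite. Let $\J_N\subseteq\J$ be the locally closed locus where $N(E)=N$. For $p\in N$, Lemma~\ref{lem:hecke} shows that $\J_N$ lies in the closure of $\J_{N\setminus\{p\}}$, from which it is disjoint. By induction, $\dim\J_N\leq g-|N|$.

Let $V\subseteq\J_N$ be an irreducible component of the fiber of $\Det$ over a sheaf $F$. The pairs $(L,E)\in\Pic^{\underline0}(X)\times V$ with $E\otimes L\in\J$ form a nonempty open set, of dimension $g+\dim V$. Map it to $\J_N$ by $(L,E)\mapsto E\otimes L$. We have $\Det(E\otimes L)=F\otimes L$, and the stabilizer of $F$ in $\Pic^{\underline0}(X)$ has dimension $|N|$. So the fibers of this map have dimension at most $|N|$. Hence $g+\dim V-|N|\leq g-|N|$, and $\dim V=0$.

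Next we show that $\Det$ is an open immersion. Since $\JJ$ is flat, this can be checked on fibers \cite[17.9.5]{EGA}. So we may assume that $S$ is the spectrum of a discrete valuation ring. Then $\Simp^d(\X/S)$ is normal, being flat with smooth generic fiber and reduced special fiber. The space $\JJ$ is integral, and $\Det$ is separated, quasi-finite and birational. Zariski's main theorem shows that it is an open immersion.

The image of $\Det$ is open and proper over $S$. By Theorem~\ref{thm:PT} it equals $\JJ_\sigma$ for a unique $\sigma$.
\end{proof}

\section{Combinatorial preparation: twists and arcs}

Equation~\eqref{eq:q} gives no information on a rational bridge, where $\omega_v=0$. In this section we describe by arcs on a punctured sphere the complexes that occur along a chain of bridges. The main result is Proposition~\ref{prop:arcs}.

\subsection{The braid group action}\label{sec:action}
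Let $\X$ be a regular smoothing of $X$. Let $Z=C_1\cup\dots\cup C_{n-1}$ be a chain of rational bridges, with $n\geq2$, and let $f\colon\X\to\mathcal Y$ contract $Z$ to a point $o$. The point $o$ is a node of the special fiber $Y$ of $\mathcal Y$. Several disjoint chains can be contracted together, and the resulting actions commute, so we describe just one.

Put $\mathcal L_0=\OO_\X$, and let $\mathcal L_i$ be the line bundle of a section through $C_i$. The sum of the $\mathcal L_i$ is a tilting bundle over $\mathcal Y$. It identifies complexes on $\X$ with complexes of modules over $\mathcal B=f_*\sEnd(\bigoplus\mathcal L_i)$, compatibly with base change on $\Delta$ \cite{VdB}. The completion of $\mathcal B$ at $o$ is the completed preprojective algebra $\Pi$ of type $\widetilde A_{n-1}$. Its indecomposable projectives $P_i$, for $i\in\Z/n$, correspond to the $\mathcal L_i$. The maps between them are generated by
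\[
\mathsf a\colon P_i\to P_{i+1},\qquad\mathsf b\colon P_{i+1}\to P_i,\qquad\text{with }\ \mathsf{ab}=\mathsf{ba}=t,\quad\mathsf a^n=x,\quad\mathsf b^n=y.
\]

Let $S_j$ be the simple quotient of $P_j$, and let $\mathcal I_j\subset\mathcal B$ be its annihilator. By \cite[Section~6]{IR} and \cite{BIRS}, the $\mathcal I_j$ are two-sided tilting modules, and their derived tensor products satisfy the relations of the braid group $\Br_Z$ of type $\widetilde A_{n-1}$. The functor $T_j=-\otimes^L\mathcal I_j$ is the inverse of the spherical twist in $S_j$. It satisfies $T_jS_j=S_j[1]$ and $T_jP_i=P_i$ for $i\neq j$, and
\begin{equation}\label{eq:mutation}
\begin{aligned}
T_jP_j&=\Cone\big(P_j\xrightarrow{(\mathsf a,\mathsf b)}P_{j+1}\oplus P_{j-1}\big),\\
T_j^{-1}P_j&=\Cone\big(P_{j-1}\oplus P_{j+1}\xrightarrow{(\mathsf a,\mathsf b)}P_j\big)[-1].
\end{aligned}
\end{equation}
The bimodules $\mathcal I_j$ are flat over $\Delta$, so $\Br_Z$ acts on $\Spl(\X/\Delta)$ over $\Delta$. It preserves perfect complexes and changes nothing away from $Z$. In particular it permutes the fine compactified Jacobians of complexes.

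By \eqref{eq:mutation}, $\Br_Z$ acts on $K_0=\bigoplus\Z[P_i]$ through the standard action of the affine Weyl group $W_Z$ on the lattice of fundamental weights. The latter action is faithful, and the stabilizer of $[P_i]$ is generated by the reflections $s_j$ with $j\neq i$. The \textbf{type} of a class $\sum c_i[P_i]$ is $\sum ic_i\in\Z/n$. It is invariant under $W_Z$. We write $\PBr_Z=\ker(\Br_Z\to W_Z)$.

\begin{lemma}\label{lem:pure}
Let $\beta$ be a product of pure braids along disjoint chains, and let $L$ be a line bundle on $X$. Then $\det(\beta L)$ and $L$ have the same multidegree. Consequently $\Det(\beta\J_\sigma)=\J_\sigma$ for all $\sigma$.
\end{lemma}

\begin{proof}
Extend $L$ to $\mathcal L$ on $\X$. Then $\det(\beta\mathcal L)=\mathcal L(D)$ for a divisor $D$ supported on the chains. As $\beta$ acts trivially on $K_0$, the divisor $D$ has degree $0$ on each of their components. Their intersection form is negative definite, so $D=0$. The second assertion follows from Theorem~\ref{thmA} and Corollary~\ref{cor:linebundles}.
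\end{proof}

Let $\Lambda=\Pi/t$, an algebra over $R=\widehat\OO_{Y,o}$. A complex $E\in D^b(X)$ gives a complex $E_\Lambda\in D^b(\Lambda)$, which is perfect if $E$ is perfect along $Z$. The complex $R\Hom(E_\Lambda,E'_\Lambda)$ is the completion of $Rf_*R\sHom(E,E')$ at $o$.

\begin{definition}
A perfect complex $E$ over $\Lambda$ is \textbf{thin} if $\Ext^*(E,E)$ is torsion-free, and the total cohomology of $E$ has length $1$ after inverting $x$, and also after inverting $y$. Two thin complexes are \textbf{compatible} if $\Ext^*(E,E')$ and $\Ext^*(E',E)$ are torsion-free.
\end{definition}

\subsection{Arcs}
Let $\mathbb S$ be a sphere punctured at its two poles and at $n$ points of the equator, with a complete hyperbolic metric of finite area. An \textbf{arc} is an isotopy class of embedded paths from the north pole to the south pole. We represent it by its geodesic. Let $\gamma_i$, for $i\in\Z/n$, be the meridians between consecutive equatorial punctures, numbered counterclockwise around the north pole.

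The group of mapping classes of $\mathbb S$ that fix each pole is $\Br_Z\rtimes\Z/n$ (\cite{KP,CC}; see also \cite[Section~5.6]{HH}). Here $\Z/n$ acts by rotations, and $T_j$ is the half twist exchanging the two punctures adjacent to $\gamma_j$. Its handedness is fixed in Step~4 below. Cutting $\mathbb S$ along arcs gives three standard consequences.
\begin{enumerate}
\item[(A1)] Any set of pairwise disjoint arcs is contained in $\{\beta\gamma_i\}_{i\in\Z/n}$ for some $\beta\in\Br_Z$.
\item[(A2)] The stabilizer of $\gamma_i$ is the braid group on $n$ strands generated by the $T_j$ with $j\neq i$.
\item[(A3)] Only the identity fixes all the $\gamma_i$.
\end{enumerate}

\begin{proposition}\label{prop:arcs}
There is a $\Br_Z$-equivariant bijection $E\mapsto\gamma(E)$ from thin complexes up to shift to arcs, with $\gamma(P_i)=\gamma_i$. Compatible complexes have equal or disjoint arcs. The map $\gamma$ does not depend on the smoothing $\X$.
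\end{proposition}

\begin{proof}
\emph{Step 1: lifts.} The lifts of the $\gamma_i$ to the hyperbolic plane are the edges of a tree $\mathbb T$, whose vertices are the cusps lying over the poles. The edges at a vertex are linearly ordered, counterclockwise. An \emph{angle} at a vertex is a pair of edges $e<e'$ at that vertex. Consider the $k$-linear category whose objects are the edges, and whose morphisms have as a basis the identities and the angles. Angles at the same vertex compose in the obvious way, and angles at different vertices compose to zero.

We push this category down to projective $\Lambda$-modules. A lift of $\gamma_i$ goes to $P_i$, and an angle of $r$ steps goes to $\mathsf a^r$ at a northern vertex and to $\mathsf b^r$ at a southern one. A \emph{lift} of a perfect complex $E$ is a bounded complex $\widetilde E$ of finite sums of edges that pushes down to $E$, up to homotopy. For lifts of $E$ and $E'$ we have
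\begin{equation}\label{eq:cover}
\Ext^*(E,E')=\prod_{h\in\pi_1(\mathbb S)}\Ext^*(\widetilde E,h\widetilde E').
\end{equation}
For a vertex $u$, let $F_u$ be the functor that sends the edges at $u$ to $k$, the angles at $u$ to $1$, and all other edges to $0$. After inverting $x$ (resp.\ $y$), and up to Morita equivalence, $E$ becomes the sum of the complexes $F_u\widetilde E\otimes k((x))$ over the northern vertices (resp.\ $F_u\widetilde E\otimes k((y))$ over the southern ones). In particular, a morphism of lifts that is killed by all the $F_u$ pushes down to a torsion morphism.

A path in $\mathbb T$ without backtracking defines a complex up to shift: its terms are the edges of the path, and its differential consists of the angles between consecutive edges. The cohomology of $F_u$ on it has dimension $1$ at the two ends of the path and vanishes elsewhere. The pushdowns of these complexes are the finite \emph{string complexes} of the complete gentle algebra $\Lambda$. Every indecomposable perfect complex over $\Lambda$ is a shift of a string complex or of a band complex (\cite[Theorem~2.7]{BDF}, \cite[Theorem~1.1]{BT}). In a band complex the powers of $\mathsf a$ and $\mathsf b$ alternate around a cycle, so it becomes acyclic after inverting $x$ or $y$.

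\emph{Step 2: the geodesic of a thin complex.} Let $E$ be thin. It has no nonzero summand with torsion cohomology, and each summand has the same Euler characteristic on the two branches. So $E$ is indecomposable, hence a string complex, and it has a lift $\widetilde E$. For any lift, $F_u\widetilde E$ has nonzero cohomology at exactly one northern and one southern vertex. We call these its \emph{ends}, and we define $\gamma(E)$ as the image in $\mathbb S$ of the geodesic that joins them.

Any two lifts $\widetilde E,\widetilde E'$ differ by a deck transformation. Indeed, by \eqref{eq:cover} the identity of $\widetilde E$ is a finite sum of composites $\widetilde E\to h\widetilde E'\to\widetilde E$. The endomorphism algebras of the two lifts are finite-dimensional without nontrivial idempotents, hence local. So one of the maps $\widetilde E\to h\widetilde E'$ is invertible. Thus $\gamma(E)$ is well defined. It determines the path in $\mathbb T$, hence $E$ up to shift. Changing the smoothing multiplies the arrows $\mathsf a,\mathsf b$ by units of $R$, and this does not change a string complex up to isomorphism.

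\emph{Step 3: crossings.} Let $\langle\widetilde E,\widetilde E'\rangle=\chi(\widetilde E,\widetilde E')-\chi(\widetilde E',\widetilde E)$ be the antisymmetrized Euler form. Order the vertices linearly by cutting the circle at infinity, and extend $\Omega(u,v)=\operatorname{sign}(v-u)$ bilinearly. For an edge $e$, let $\partial e$ be its southern end minus its northern end. Up to a global sign, $\langle e,e'\rangle=\Omega(\partial e,\partial e')$ for all edges. Indeed, both sides vanish if the edges have no common vertex, since they do not cross, and otherwise both record which edge comes first.

Along a path, the alternating sum of the $\partial e$ telescopes. So for lifts with ends $u,u'$ and $v,v'$ we get $\langle\widetilde E,\widetilde E'\rangle=\pm\Omega(u'-u,v'-v)$. If the two geodesics cross, this equals $\pm2$. Then there is a nonzero morphism of some degree between $\widetilde E$ and $\widetilde E'$. It is killed by all the $F_u$, as the four ends are distinct, so it gives a nonzero torsion class by \eqref{eq:cover}. Therefore $\gamma(E)$ is embedded, and compatible complexes have equal or disjoint arcs.

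\emph{Step 4: equivariance.} Let $\beta\mathbb T$ be the tree of lifts of the arcs $\beta\gamma_i$. We prove the following by induction on the word length of $\beta$.
\begin{quote}
$(*)$ For each edge $e$ of $\beta\mathbb T$ over $\beta\gamma_i$, there is a lift $\widetilde E_e$ of $\beta P_i$ with the same ends as $e$. For each angle $e<e'$ at a vertex $u$, there is a morphism $\widetilde E_e\to\widetilde E_{e'}$ that is not killed by $F_u$.
\end{quote}
This is clear for $\beta=1$. Assume it for $\beta$. For consecutive edges at a northern vertex $u$, the morphism in $(*)$ pushes down to a map $\beta P_i\to\beta P_{i+1}$ that vanishes after inverting $y$. So it is $c_i\cdot\beta(\mathsf a)$ with $c_i\in k[[x]]$. The composite of $n$ consecutive ones goes from $\widetilde E_e$ to its translate by one turn around $u$. After inverting $x$, it is therefore $x$ times a unit of $k[[x]]$. Hence every $c_i$ is a unit. The same holds at southern vertices, with $\mathsf b$.

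Let $e$ lie over $\beta\gamma_j$. Let $e'$ and $e''$ be its successors at its two ends, and let $w'$ and $w''$ be their other ends. By the previous paragraph and \eqref{eq:mutation},
\[
\widetilde C=\Cone(\widetilde E_e\to\widetilde E_{e'}\oplus\widetilde E_{e''})
\]
is a lift of $\beta T_jP_j$. Applying the functors $F_u$ shows that its ends are $w'$ and $w''$. The path $e',e,e''$ zigzags around the two punctures adjacent to $\beta\gamma_j$, so the geodesic from $w'$ to $w''$ lifts the image of $\beta\gamma_j$ under a half twist. We choose the handedness of $T_j$ so that this image is $\beta T_j\gamma_j$.

The edges over $\beta\gamma_i$ with $i\neq j$ are common to $\beta\mathbb T$ and $\beta T_j\mathbb T$, and we keep their lifts. At $w'$, the new edge lies between $e'$ and the next common edge $e^+$. The canonical map $\widetilde E_{e'}\to\widetilde C$ is not killed by $F_{w'}$. The map $\widetilde E_{e'}\to\widetilde E_{e^+}$ extends to $\widetilde C$, because its composite with $\widetilde E_e\to\widetilde E_{e'}$ vanishes by the relations $\mathsf{ab}=\mathsf{ba}=0$. The same holds at $w''$. Composing these maps proves $(*)$ for $\beta T_j$. For $\beta T_j^{-1}$, reverse the arrows and use predecessors and the second formula of \eqref{eq:mutation}.

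Thus $\gamma(\beta P_i)=\beta\gamma_i$. By (A1) every arc is of this form, and $\gamma$ is injective. So every thin complex is a shift of some $\beta P_i$, and $\gamma$ is an equivariant bijection.
\end{proof}

Since the class of $\beta P_i$ has type $i$, the $\gamma_i$ lie in distinct orbits. We say that the arc $\beta\gamma_i$ has \textbf{type} $i$.

\begin{lemma}\label{lem:sweep}
Let $\delta_i$, for $i\in\Z/n$, be arcs such that $\delta_i$ has type $i$ and is disjoint from $\delta_{i+1}$. Then there is a unique $\beta\in\Br_Z$ with $\delta_i=\beta\gamma_i$ for all $i$.
\end{lemma}

\begin{proof}
By (A1), the pair $(\delta_i,\delta_{i+1})$ is a translate of $(\gamma_i,\gamma_{i+1})$. So the strip $D_i$ that goes counterclockwise from $\delta_i$ to $\delta_{i+1}$ contains exactly one puncture. Fill in the equatorial punctures, and glue the closed strips $D_i$ cyclically along their sides. We obtain a cylinder with a proper local homeomorphism, hence a covering map, to the sphere minus its poles. The $n$ equatorial points have $n$ preimages in all, so the covering has degree $1$. Thus the $\delta_i$ are pairwise disjoint, and we conclude by (A1) and (A3).
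\end{proof}

\section{Classification for semistable curves}\label{sec:semistable}

In this section $X$ is semistable of genus at least $2$, and we prove Theorem~\ref{thmB} in three parts. Let $Z=C_1\cup\dots\cup C_{n-1}$ be a maximal chain of bridges. Let $C_0$ and $C_n$ be the adjacent components, which may coincide, and let $p_i$ be the node of the chain joining $C_{i-1}$ to $C_i$.

If a rank~$1$ complex $E$ is perfect along $Z$, then $[E_\Lambda]=\sum c_i[P_i]$, where $\sum c_i=1$ and $c_i$ is the degree of $\det E$ on $C_i$ for $0<i<n$. We call the type of this class the type of $E$. It is locally constant in families.

\subsection{First part: cutting $\J_\sigma$ along a chain}

\begin{lemma}\label{lem:components}
Let $U\subseteq\J_\sigma$ be the open set of sheaves that are locally free along $Z$. If $Z$ disconnects $X$, then $U=\J_\sigma$. Otherwise $U$ has exactly one connected component $U_i$ of each type $i\in\Z/n$, and the closures of $U_i$ and $U_{i+1}$ meet.
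\end{lemma}

\begin{proof}
The first case is clear, since simple sheaves are locally free at separating nodes. In the second case, a connected spanning subgraph omits at most one of the $p_i$. For $p=p_i$, the pairs $(G,\dd)\in\sigma$ with $p\notin G$ form a stability assignment on $\Gamma\setminus\{p\}$. By Theorem~\ref{thm:PT} they form a nonempty connected poset. Adding the edge $p$ and a chip on $C_{i-1}$ (resp.\ on $C_i$) preserves the order. So the resulting strata lie in a single connected component $U_p^-$ (resp.\ $U_p^+$) of $U$. The closures of $U_p^-$ and $U_p^+$ meet, and the type of $U_p^+$ exceeds that of $U_p^-$ by $1$. Since $\J_\sigma$ is connected, every component of $U$ is some $U_p^\pm$.

Choose a connected spanning subgraph $G$ with exactly one cycle, which passes through $Z$. Orient this cycle from $C_0$ to $C_n$ along $Z$, and let $m$ be its length. For each edge $e$ of the cycle, $\sigma(G\setminus\{e\})$ has a single element. Adding a chip at the tail or at the head of $e$ gives elements $\dd_e^-$ and $\dd_e^+=\dd_e^-+\partial e$ of $\sigma(G)$. The chip-firing classes on $G$ form a torsor under $\Z/m$, and all the $\partial e$ represent the same generator.

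If $\dd_e^-=\dd_{e'}^-$, then $\dd_e^+$ and $\dd_{e'}^+$ are equivalent, hence equal. This gives $\partial e=\partial e'$, so $e=e'$. Thus $e\mapsto\dd_e^-$ is a bijection onto $\sigma(G)$, and we can order the edges of the cycle as $e_j$, for $j\in\Z/m$, so that $\dd_{e_j}^+=\dd_{e_{j+1}}^-$. If $e$ is not one of the $p_i$, the strata $(G,\dd_e^-)$ and $(G,\dd_e^+)$ lie in the same component of $U$. So $U_p^+=U_{p'}^-$ whenever $p'$ follows $p$ in the induced cyclic order on $\{p_1,\dots,p_n\}$. The components of $U$ are therefore the $U_p^-$, and their types run once through $\Z/n$.
\end{proof}

\subsection{Second part: the arcs of a compactified Jacobian}
Let $\J$ be a smoothable fine compactified Jacobian of complexes, with $\Det\J=\J_\sigma$. By Lemma~\ref{lem:det}, the isomorphism $\Det$ identifies $U$ with the set of objects of $\J$ that are perfect along $Z$. It preserves classes in $K_0$. We use the same letters $U$ and $U_i$ for the corresponding subsets of $\J$.

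\begin{proposition}\label{prop:system}
For $E\in U$, the complex $E_\Lambda$ is of the form $\beta P_i$, and its arc is locally constant on $U$. If $Z$ does not disconnect $X$, there is a unique $\beta\in\Br_Z$ such that the arc on $U_i$ is $\beta\gamma_i$ for all $i$.
\end{proposition}

\begin{proof}
We use a smoothing along which $\J$ extends to $\JJ$, and we let $f$ contract all maximal chains. By \eqref{eq:q}, every $E\in\J$ has $q_v=1$ on the components that are not bridges.

Write $E\sim E'$ if $\Ext^i(E_\Lambda,E'_\Lambda)$ and $\Ext^i(E'_\Lambda,E_\Lambda)$ vanish for $i<0$ and are torsion-free for $i=0$. Let $D\subset Y$ be the Cartier divisor supported at $o$ with equation $x+y$. By Nakayama's lemma, $E\sim E'$ is equivalent to
\[
\Ext^{<0}(E,E'\otimes^LLf^*\OO_D)=0=\Ext^{<0}(E',E\otimes^LLf^*\OO_D).
\]
By semicontinuity this is an open condition on $\J\times\J$. It holds on the diagonal. Indeed, the sheaves $R^if_*R\sHom(E,E)$ are torsion-free for $i\leq0$, by the analogue of \eqref{eq:locglob} on $Y$, and they vanish generically for $i\neq0$.

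Let $E,E'\in U$. Since $\omega_X=f^*\omega_Y$, the complexes $R\Hom(E_\Lambda,E'_\Lambda)$ and $R\Hom(E'_\Lambda,E_\Lambda)$ are dual over $R$. So the torsion of $\Ext^i(E_\Lambda,E'_\Lambda)$ is dual to the torsion of $\Ext^{1-i}(E'_\Lambda,E_\Lambda)$. If $E\sim E'$, there is thus no torsion in any degree. Hence $E_\Lambda$ is thin for all $E\in U$, and $E\sim E'$ implies that $E_\Lambda$ and $E'_\Lambda$ are compatible.

We check that no shift occurs. If $E\in\J$ is perfect, Proposition~\ref{prop:arcs} gives $\beta\in\Br(X)$ such that all $q_v(\beta^{-1}E)$ equal $1$. By Lemma~\ref{lem:form}, $\beta^{-1}E$ is a shifted line bundle. The shift is $0$ because it belongs to $\beta^{-1}\JJ$. So, generically on the components that are not bridges, $E$ sits in degree $0$. By Lemma~\ref{lem:hecke}, the same holds for every $E\in\J$. This proves the first assertion.

Two disjoint arcs have different types, by (A1). Nearby points of $U$ are compatible and have the same type, so they have the same arc. Finally, suppose that $Z$ does not disconnect $X$, and let $\delta_i$ be the arc on $U_i$. Choose $F\in\J$ in the closures of both $U_i$ and $U_{i+1}$. Since $\sim$ holds in a neighborhood of $(F,F)$, it holds at some point of $U_i\times U_{i+1}$. So $\delta_i$ and $\delta_{i+1}$ are disjoint, and Lemma~\ref{lem:sweep} applies.
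\end{proof}

We have attached to $\J$ one arc for each chain that disconnects $X$, and $n_Z$ arcs for each other chain $Z$. They do not depend on the smoothing.

\subsection{Third part: Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix any regular smoothing, and use it to define the action of $\Br(X)$. Each $\beta\J_\sigma$ is smoothable, and for pure $\beta$ its determinant is $\J_\sigma$ by Lemma~\ref{lem:pure}.

Conversely, let $\J$ be smoothable, possibly along another smoothing, with $\Det\J=\J_\sigma$. We first find, for each chain $Z$, a pure braid that carries the arcs of $\J_\sigma$ to those of $\J$. Write these arcs as $\beta_0\gamma_i$ and $\beta_1\gamma_i$ respectively. Here $i$ takes a single value if $Z$ disconnects $X$, and all values otherwise. Since $\Det$ preserves classes in $K_0$, we have $\beta_0[P_i]=\beta_1[P_i]$ for these $i$.

If $Z$ does not disconnect $X$, it follows that $\beta_1\beta_0^{-1}$ is pure. If it does, the image of $\beta_0^{-1}\beta_1$ in $W_Z$ is a product of reflections $s_j$ with $j\neq i$. Multiplying $\beta_1$ on the right by a word in the corresponding $T_j$, which fix $\gamma_i$, we again make $\beta_1\beta_0^{-1}$ pure. Let $\beta\in\PBr(X)$ be the product of these braids over all chains.

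The subspace $\J'=\beta^{-1}\J$ of $\Spl(X)$ is open and proper. Along each chain, its perfect objects have the arc of a line bundle, and on the other components they sit generically in degree $0$. By Proposition~\ref{prop:arcs} and Lemma~\ref{lem:form}, they are line bundles. By Lemmas~\ref{lem:hecke} and~\ref{lem:form}, all objects of $\J'$ are then torsion-free sheaves. For a line bundle $L\in\J'$ we have $\det(\beta L)\in\J_\sigma$, so $L\in\J_\sigma$ by Lemma~\ref{lem:pure}. Corollary~\ref{cor:linebundles} gives $\J'=\J_\sigma$, that is, $\J=\beta\J_\sigma$.

The last paragraph, with $\beta=1$, also shows that $\J=\J_\sigma$ whenever the two have the same determinant and the same arcs. So a pure braid stabilizes $\J_\sigma$ if and only if it fixes its arcs. By (A2) and (A3), the stabilizer is the product, over the chains that disconnect $X$, of the groups $\beta_0\big(\PBr_Z\cap\langle T_j:j\neq i\rangle\big)\beta_0^{-1}$. These are pure braid groups on $n_Z$ strands.
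\end{proof}

\section{Curves for which only sheaves occur}

In this section we prove Theorem~\ref{thmC}, and we give two further results for stable curves.

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) By Lemmas~\ref{lem:hecke} and~\ref{lem:form}, it suffices to show that a perfect $E\in\J$ has all $q_v=1$. If $g=0$, the hypothesis says that $X$ has at most two components. Then all $\omega_v$ are negative, and \eqref{eq:q} gives the claim.

Suppose $g\geq1$. A tree of at least two rational curves attached to the rest of $X$ can be contracted until its root becomes a bridge. So $X$ consists of a subcurve $Y$ and of disjoint rational tails attached to it, where $Y$ is stable of genus at least $2$ or irreducible of genus $1$. Let $\A_Y$ be the restriction of $\A$ to $Y$, modulo torsion. The trace pairing gives $\A_Y\subseteq\A_Y^\#=\sHom(\A_Y,\OO_Y)$. As in Lemma~\ref{lem:chi}, Serre duality on $Y$ yields
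\[
g=h^1(\A)\geq h^1(\A_Y)\geq h^0(\A_Y)+\tfrac12\sum_{X_v\subseteq Y}q_v\deg(\omega_Y|_{X_v})\geq g.
\]
Equality holds throughout. If $g\geq2$, this gives $q_v=1$ on $Y$.

If $g=1$, it gives $h^0(\A_Y)=1$ and $\A_Y=\A_Y^\#$. Consider the generic projector onto $H^i(E)$. At the smooth points of $Y$ it pairs integrally with $\A_Y$, so it is a section of $\A_Y$ there. At a node $p$ of $Y$, the ranks $r^i$ agree on the two branches. So a shift of $K_x$ occurs in $\widehat E_p$ if and only if the same shift of $K_y$ does. As $\Hom(K_x,K_y)=k$ is torsion, neither occurs, and the projector is regular at $p$ too. It is therefore a scalar. So $E$ sits generically in a single degree on $Y$, and again $q_v=1$ on $Y$.

In both cases, \eqref{eq:q} now shows that $q_v=1$ on the tails.

(2) Let $\X$ be a regular smoothing. Let $h\colon\X\to\X'$ be a sequence of contractions of rational tails such that the special fiber of $\X'$ has a rational bridge $C$. The functor $Lh^*$ is fully faithful after every base change on $\Delta$. Its image is the locus where $Lh^*Rh_*E\to E$ is invertible, which is open. So it defines an open immersion $\Spl(\X'/\Delta)\to\Spl(\X/\Delta)$.

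The sheaves in $\J_\sigma$ are locally free along the contracted curves, and their degrees there are constant because $\J_\sigma$ is connected. After tensoring by a line bundle on $\X$, we may assume that these degrees vanish. Then $\JJ_\sigma=Lh^*\JJ_{\sigma'}$ for a stability assignment $\sigma'$ on $\X'$.

Apply Section~\ref{sec:action} to the chain $Z=C$. Choose a line bundle $\mathcal L$ on $\X'$ that belongs to $\JJ_{\sigma'}$. Its class in $K_0$ is nonzero, so $R\Hom(\mathcal L,S_j)\neq0$ for some $j$. By Lemma~\ref{lem:pure} and Corollary~\ref{cor:linebundles}, each $Lh^*T_j^{2m}\JJ_{\sigma'}$ has determinant $\JJ_\sigma$. Since
\[
R\Hom(T_j^{2m}\mathcal L,S_j)=R\Hom(\mathcal L,S_j)[-2m],
\]
the cohomological ranges of the complexes $T_j^{2m}\mathcal L$ are unbounded. A proper moduli space has bounded range, so infinitely many of these spaces are distinct.
\end{proof}

For stable curves, neither fineness nor properness is needed.

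\begin{proposition}\label{prop:nonfine}
Let $\X/S$ be a family of stable curves of genus $g\geq2$. Let $\mathcal U\subseteq\mathcal D(\X/S)$ be an open substack, flat and of finite type over $S$, whose generic fiber is the stack of degree $d$ line bundles. If $\mathcal U$ has a good moduli space, then all its objects are rank~$1$ torsion-free sheaves.
\end{proposition}

\begin{proof}
Let $E$ be a closed point of a geometric fiber of $\mathcal U$. The group $\operatorname{Aut}(E)=\End(E)^\times$ is reductive \cite[Proposition~12.14]{Alp}. So $\End(E)$ is semisimple, and $E$ is admissible. The fiber has dimension $g-1$, so Proposition~\ref{prop:dim} gives $\sum(q_v-1)\omega_v\leq0$. All $\omega_v$ are positive, hence all $q_v=1$. By Lemma~\ref{lem:form}, $E$ is a shifted torsion-free sheaf, and the shift is $0$ by flatness. Being a torsion-free sheaf is an open condition, and every point of the fiber specializes to a closed one.
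\end{proof}

\begin{corollary}\label{cor:univ}
Let $g\geq2$. Every degree $d$ fine compactified Jacobian of complexes for the universal curve over $\overline{\mathcal M}_g$ consists of sheaves. It exists only if $\gcd(d-g+1,2g-2)=1$, and it is then defined by a universal numerical polarization.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:nonfine} with \cite[Theorem~1.2]{PT}.
\end{proof}

\section{Final remarks and open questions}\label{sec:final}

For every nodal curve, Theorem~\ref{thmA} gives a surjection from the set of smoothable degree $d$ fine compactified Jacobians of complexes onto $\Sigma^d(X)$. Theorem~\ref{thmC} says when it is a bijection, and Theorem~\ref{thmB} computes its fibers for semistable curves of genus at least $2$. We leave the following problems open.

\begin{enumerate}
\item Compute the fibers when $X$ is a cycle of at least two rational curves. In view of \cite{Opp}, the arcs should be replaced by loops on a punctured torus.
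\item Compute the fibers for the curves of Theorem~\ref{thmC}(2) that have rational tails. In genus at least $2$, is every fine compactified Jacobian of complexes the image of some $\JJ_\sigma$ under a fully faithful functor from the derived category of the minimal regular model?
\item Classify the open and proper subspaces of $\Spl(\X/\Delta)$ with generic fiber $\Pic^d$ that are not flat, such as the one in Example~\ref{ex:nonflat}.
\end{enumerate}

\end{document}
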